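# Exact superdiffusion exponents and their range of validity in quantum Bose-Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the early-time growth of number fluctuations in a Bose-Hubbard chain with initially empty sites. We use the exact quantum dynamics and prove error bounds that are uniform in the particle number and the chain length. At distance $l$ from the nearest filled site the variance grows as $t^{2l}$. The classical law $t^{4l}$ takes over when the source has large number fluctuations. The law $t^l$, proposed on the basis of quantum-jump corrections to the truncated Wigner approximation, does not hold. For a single filled site, the covariance of two sites at distances $l$ and $m$ is negative and grows as $t^{2(l+m)}$ for a Fock source and as $t^{2(l+m+1)}$ for a coherent source. We also obtain the crossover function at large $l$: the power law ends at a time of order $\min(\sqrt l/J,\,l/g)$, where $J$ is the hopping and $g$ the mean-field interaction. Until then, the occupation of a distant site is close to Poissonian.

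## I. Introduction

Releasing bosons into an empty part of a lattice is one of the simplest transport experiments. Its earliest stage is the easiest to observe, and it precedes any hydrodynamic behavior. One would like to know which features of this stage are universal, how long they last, and whether they survive in the semiclassical limit of many particles.

Marković and Čubrović studied these questions for the Bose-Hubbard chain [1,2], using the truncated Wigner approximation (TWA) and its quantum-jump corrections [3]. Let $D_{xy}$ be the covariance of the occupation numbers and $l_x$ the distance from $x$ to the nearest filled site. Their numerical and scaling arguments lead to three conclusions:

1. An ensemble of classical orbits gives $D_{xx}\sim t^{4l_x}$, a growth which they call superdiffusion.
2. Quantum jumps change this to $D_{xy}\sim t^{\min(l_x,l_y)}$, independently of the interaction.
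3. The regime ends at a time that increases with the chain length and shows no visible dependence on the interaction.

They leave open whether a full quantum calculation reproduces these laws, and what becomes of the crossover in an infinite chain.

Several lines of work bear on this problem. Taylor expansion in time is known to produce distance-dependent powers [4], and the lowest orders have been computed for the unit-filled Bose-Hubbard chain [5]. Such expansions do not control the limit of large particle number $N$ at fixed time. Propagation bounds for bosons [6–9] give upper estimates on occupations and their moments, but they do not resolve the cancellation that makes a variance of order $N$ rather than $N^2$. Mean-field theory resolves it: correlations between particles are $O(1/N)$ [10], and fluctuations obey a central limit theorem [11]. These estimates, however, do not decay with distance, so they can greatly exceed the signal at an empty site. The closest rigorous result is due to Lemm, Rademacher and Zhang [12]. They bound the mean-field error of one-body observables by an arbitrary inverse power of the distance, outside a light cone. That bound is also much larger than the signal, which is of order $1/(l!)^2$.

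Here we prove estimates that carry the factor $1/N$ and the full dependence on distance and time simultaneously. They give the exact exponents and prefactors, the crossover function and the counting statistics. Quantum effects do change the exponent discontinuously, as argued in [2], but its value is $2l$.

Section II introduces the initial states and a path expansion. Section III states and derives the superdiffusion laws and finds where they end. Section IV treats the full distribution of the occupation number, and Section V discusses the results. Two auxiliary calculations are given in the Appendices.

## II. Setup and formalism

### A. Bose-Hubbard chain and initial states

We consider an open chain of $L$ sites with

$$H=-J\sum_j\big(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j\big)+\frac U2\sum_j n_j(n_j-1),\tag{1}$$

where $J>0$ and $U$ has either sign. A chemical potential would drop out of all results. The object of interest is

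$$D_{xy}(t)=\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle .\tag{2}$$

The semiclassical limit of [1,2] is $N\to\infty$ at fixed $UN$, and the variables used there are $n_x/N$.

Initially the sites outside a set $S$ are in the vacuum. For a normalized orbital $f$ with support $S$, define

$$|N\rangle=\frac1{\sqrt{N!}}\Big(\sum_j f_jb_j^\dagger\Big)^N|0\rangle .\tag{3}$$

Let $\bar N$ and $\Delta^2$ be the mean and variance of the total number $\hat N$. We treat two classes of states:

- **(a)** Mixtures or superpositions of the states $|N\rangle$ with $N\le N_{\max}$. Here we set $g=|U|(N_{\max}-1)$.
- **(b)** The coherent state with amplitudes $\sqrt{\bar N}f_j$. Here $\Delta^2=\bar N$ and we set $g=|U|\bar N$.

All our observables commute with $\hat N$, so superpositions and mixtures of different $N$ are equivalent. If only one site is filled, class (a) contains every state with bounded particle number.

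With $A$ the adjacency matrix of the chain, put

$$p_x(t)=\big|(e^{iJtA}f)_x\big|^2,\qquad K_x(t)=(e^{JtA}|f|)_x,\qquad P_l(t)=\frac{(Jt)^{2l}}{(l!)^2}.\tag{4}$$

Thus $p_x$ is the probability for a free particle to be at $x$, and $p_x\le K_x^2$. Every walk in the chain is a walk on $\mathbb Z$, so $(e^{JtA})_{xz}\le\mathcal I_{|x-z|}(2Jt)$. We write $\mathcal I_l$ and $\mathcal J_l$ for the modified and ordinary Bessel functions. Separating the shortest walks gives, for $Jt\le1$,

$$p_x=P_{l_x}\big[|a_x|^2+O(Jt)\big],\qquad K_x^2=O(P_{l_x}),\tag{5}$$

where $a_x$ is the sum of $f$ over the one or two filled sites nearest to $x$. Constants in $O(\cdot)$ are absolute unless stated otherwise. We abbreviate $\epsilon=(J+g)t$.

### B. Path expansion

Let $\Psi(t)=e^{-iHt}\psi$ and $b_{\mathbf x}=b_{x_1}\cdots b_{x_k}$. Commuting $b_{\mathbf x}$ through $H$ gives

$$i\partial_t\,b_{\mathbf x}\Psi=\Big(H+U\sum_in_{x_i}+U\sum_{i<j}\delta_{x_ix_j}\Big)b_{\mathbf x}\Psi-J\sum_{\mathbf y\sim\mathbf x}b_{\mathbf y}\Psi,\tag{6}$$

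where $\mathbf y$ differs from $\mathbf x$ by one nearest-neighbor step of one entry. We iterate Duhamel's formula in the last term only:

$$b_{\mathbf x}\Psi(t)=\int_{\gamma_1\to x_1}\!\!\cdots\int_{\gamma_k\to x_k}e^{-iUT}\,\mathcal U_{\boldsymbol\gamma}(t)\,b_{\gamma_1(0)}\cdots b_{\gamma_k(0)}\psi .\tag{7}$$

Each integral runs over paths $\gamma$ on $[0,t]$ that end at the indicated site. A path with jumps at $s_1<\dots<s_n$ has weight $(iJ)^nds_1\cdots ds_n$. The number $T$ is the time for which two paths coincide, summed over pairs. The operator $\mathcal U_{\boldsymbol\gamma}$ is the propagator of $H+U\sum_in_{\gamma_i(s)}$. It is unitary, so the expansion converges absolutely for all $U$ and $t$.

Equation (7) already fixes the exponents at given particle number. Take any state with at most $N$ particles that is empty outside $S$, and let $g=|U|(N-1)$. Replacing $e^{-iUT}\mathcal U_{\boldsymbol\gamma}$ by $e^{-iHt}$ costs at most $kgt$ in norm. Keeping only the shortest walks then gives, for $\epsilon\le1$,

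$$\langle b_{\mathbf x}^\dagger b_{\mathbf x}\rangle=\prod_iP_{l_{x_i}}\Big[\|B_{x_1}\cdots B_{x_k}\psi\|^2+O_k(N^k\epsilon)\Big].\tag{8}$$

Here $B_x$ is the sum of $b_z$ over the filled sites nearest to $x$. In particular, $D_{xx}\simeq\|B_x\psi\|^2P_{l_x}$ as $t\to0$ at an empty site with $B_x\psi\neq0$. However, the error for $k=2$ is of order $N^2$, while the connected correlator can be of order $N$. Removing this factor of $N$ is the main task.

For $\psi=|N\rangle$ or a coherent state, each $b_{\gamma(0)}$ in (7) produces a factor $f_{\gamma(0)}$. We absorb it into a path measure $d\mu_x$, which satisfies $|\int d\mu_x|^2=p_x$ and $\int|d\mu_x|=K_x$. The remaining particles start in $|N-k\rangle$, or in the same coherent state, respectively. We call them the *remainder* and denote their state after evolution with $\mathcal U_{\boldsymbol\gamma}$ by $\Psi^{\boldsymbol\gamma}$. The overlap $\mathcal F(\boldsymbol\gamma;\boldsymbol\gamma')=\langle\Psi^{\boldsymbol\gamma'}|\Psi^{\boldsymbol\gamma}\rangle$ is an influence functional in the sense of Feynman and Vernon [13]. Define

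$$\begin{aligned}q_x&=\int d\mu_x(\gamma)\,\overline{d\mu_x(\gamma')}\;\mathcal F(\gamma;\gamma'),\\
q_{xy}&=\int d\mu_x(\gamma_1)\,d\mu_y(\gamma_2)\,\overline{d\mu_x(\gamma_1')\,d\mu_y(\gamma_2')}\;e^{-iU(T-T')}\mathcal F(\gamma_1,\gamma_2;\gamma_1',\gamma_2').\end{aligned}\tag{9}$$

With $N_2=N(N-1)$ for fixed $N$ and $N_2=\bar N^2$ for a coherent state, we have

$$\langle n_x\rangle=\bar Nq_x,\qquad D_{xy}=\delta_{xy}\langle n_x\rangle+N_2q_{xy}-\bar N^2q_xq_y .\tag{10}$$

Clearly $|\mathcal F|\le1$. For a single pair of paths $|\partial_t\mathcal F|\le g$, because $\|n_y-n_{y'}\|\le M$ in the $M$-particle sector. Hence

$$0\le q_x\le K_x^2,\qquad 0\le q_{xy}\le K_x^2K_y^2,\qquad|q_x-p_x|\le gt\,K_x^2 .\tag{11}$$

### C. Two estimates for the remainder

The paths supply all the dependence on distance. For the remainder we therefore need only global estimates. The first is a variant of the commutator bound of Erdős and Schlein [10], and is proved in Appendix A.

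**Lemma 1.** *For the evolution of $|M\rangle$ under $H$,*

$$\mathrm{Var}_M\,n_y(s)\le\tfrac M4e^{8|U|(M-1)s},\qquad\big|\langle n_y(s)\rangle_{M+1}-\langle n_y(s)\rangle_M\big|\le e^{4|U|Ms}.\tag{12}$$

*For a coherent state and $|U|s\le1/8$, one has $\mathrm{Var}\,n_y(s)\le\frac54\bar Ne^{14gs}$.*

The second shows that a weakly fluctuating perturbation changes overlaps only by a phase, up to a second-order error.

**Lemma 2.** *Let $\Psi$ and $\Psi^V$ evolve from the same unit vector under $H$ and $H+V(s)$, with $V$ Hermitian. Put $\Theta_V=\int_0^t\langle V\rangle\,ds$ and $d_V=\int_0^t(\mathrm{Var}\,V)^{1/2}ds$, with averages taken in $\Psi(s)$. Then*

$$\Psi^V=e^{-i\Theta_V}(\Psi+\xi),\qquad\|\xi\|\le d_V,\qquad|\langle\Psi|\xi\rangle|\le d_V^2/2 .\tag{13}$$

*Proof.* With $\tilde V=V-\langle V\rangle$, we have $i\dot\xi=(H+\tilde V)\xi+\tilde V\Psi$. Duhamel's formula gives the first bound. Since $\langle\Psi|\tilde V|\Psi\rangle=0$, we also have $\partial_t\langle\Psi|\xi\rangle=-i\langle\tilde V\Psi|\xi\rangle$. Its modulus is at most $\dot d_V\,d_V$, which gives the second bound. ∎

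Apply this to $V=U\sum_in_{\gamma_i(s)}$, with $\Psi$ the unperturbed remainder. Define

$$\Theta(\gamma)=U\int_0^t\langle n_{\gamma(s)}\rangle\,ds,\qquad d=|U|\int_0^t\max_y(\mathrm{Var}\,n_y)^{1/2}ds .$$

Expanding the overlap with (13), we find for $k$ pairs of paths

$$\Big|\mathcal F(\boldsymbol\gamma;\boldsymbol\gamma')-\prod_{i=1}^ke^{-i\Theta(\gamma_i)+i\Theta(\gamma_i')}\Big|\le2k^2d^2 .\tag{14}$$

Write $\eta=e^{4gt}-1$. Lemma 1 gives

$$d\le\frac{\eta}{8\sqrt{N-1}}\quad(\text{fixed }N\ge2),\qquad d\le\frac{e^{7gt}-1}{6\sqrt{\bar N}}\quad(\text{coherent},\ |U|t\le\tfrac18).\tag{15}$$

The first bound holds for both remainders $|N-1\rangle$ and $|N-2\rangle$. Thus $\mathcal F$ factorizes up to $O(1/N)$, uniformly in the paths.

## III. Transport and superdiffusion

### A. Superdiffusion of number density

Our central result is the following.

**Theorem 1.** *For every state of class (a) or (b), all $L$, $U$, $t\ge0$, and all sites $x,y$,*

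$$\big|\langle n_x\rangle-\bar Np_x\big|\le\bar N\,gt\,K_x^2,\tag{16}$$

$$\Big|D_{xy}-\delta_{xy}\langle n_x\rangle-(\Delta^2-\bar N)\,p_xp_y\Big|\le(\bar N+\Delta^2)\big(e^{16gt}-1\big)K_x^2K_y^2 .\tag{17}$$

The error has the same dependence on particle number and distance as the term it corrects. Combine this with (5), for $\epsilon\le1$. For fixed $N$ or a coherent state, an empty site at distance $l$ obeys

$$D_{xx}=\bar N\,\frac{(Jt)^{2l}}{(l!)^2}\big[|a_x|^2+O(\epsilon)\big].\tag{18}$$

The exponent is $2l$, and it remains $2l$ when $N\to\infty$ at fixed time. The only exception is destructive interference, $a_x=0$, which makes the variance smaller still. For a single filled site $|a_x|=1$.

For fixed $N$ and $x\ne y$ we obtain

$$D_{xy}=-N\,P_{l_x}P_{l_y}\big[|a_xa_y|^2+O(\epsilon)\big].\tag{19}$$

The two-site exponent is therefore $2(l_x+l_y)$.

If $\Delta^2\gg\bar N$, then $D_{xx}\simeq\bar Np_x+\Delta^2p_x^2$. The growth crosses over from $t^{2l}$ to $t^{4l}$ at $p_x\approx\bar N/\Delta^2$. For a classical ensemble, where $\Delta\propto\bar N\to\infty$, only the second term remains. This recovers the law of [1].

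The exponents $l$ and $\min(l_x,l_y)$ of [2] are excluded for every $U$. There they come from a correction that is linear in the field on the observed site. In the exact formula (9), both the ket and the bra must bring a particle to that site, so no such term is present.

For a coherent state, the case considered in [2], the leading two-site term in (17) vanishes. The first nonzero term is produced by the interaction.

**Theorem 2.** *Let only site $0$ be filled, in a coherent state with $\bar N\ge1$. Let $x\ne y$, with $l=|x|\le m=|y|$. For $\epsilon\le1$,*

$$D_{xy}=-\bar N\,(gt)^2P_lP_m\Big[2\kappa+\frac\nu{\bar N}+O(\epsilon)\Big].\tag{20}$$

*The numbers $\kappa>0$ and $\nu\ge0$ depend only on $x$ and $y$. They are defined in Eq. (24), and $\kappa$ is evaluated in Appendix B.*

For $U\ne0$ the exponent is thus $2(l+m+1)$, again uniformly in $\bar N$.

### B. Derivation of the superdiffusion laws

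Equation (16) follows from (11) by averaging over $N$. We prove (17) in three steps and then prove Theorem 2.

#### 1. Fixed particle number

The cases $N=0,1$ are immediate, so let $N\ge2$. Put $\chi_x=\int d\mu_x\,e^{-i\Theta}$, with $\Theta$ computed for the remainder $|N-1\rangle$. Then $|\chi_x|\le K_x$, and (14) gives

$$\big|q_x-|\chi_x|^2\big|\le2d^2K_x^2 .\tag{21}$$

In $q_{xy}$ we make three replacements:

- Replacing $\mathcal F$ by the product in (14) costs $8d^2$.
- Dropping $e^{-iU(T-T')}$ costs $|U|t=gt/(N-1)$.
- Changing the remainder from $|N-2\rangle$ to $|N-1\rangle$ shifts each of the four phases by at most $\eta/[4(N-1)]$, by (12).

The resulting integral is $|\chi_x\chi_y|^2$. By (21), it differs from $q_xq_y$ by at most $4d^2K_x^2K_y^2$. Using (15), we get

$$(N-1)|q_{xy}-q_xq_y|\le\big(\tfrac3{16}\eta^2+\eta+gt\big)K_x^2K_y^2 .$$

Now $D_{xy}-\delta_{xy}\langle n_x\rangle=N(N-1)(q_{xy}-q_xq_y)-Nq_xq_y$. By (11), $|q_xq_y-p_xp_y|\le2gtK_x^2K_y^2$. Since $gt\le\eta/4$ and $\eta^2+2\eta=e^{8gt}-1$, it follows that

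$$\big|D_{xy}-\delta_{xy}\langle n_x\rangle+Np_xp_y\big|\le N(e^{8gt}-1)K_x^2K_y^2 .\tag{22}$$

#### 2. Fluctuating particle number

In class (a), $D_{xy}$ is the average of the fixed-$N$ covariances plus $\mathrm{Cov}(\langle n_x\rangle_N,\langle n_y\rangle_N)$. Equation (22) controls the first part. For the second, write $\langle n_x\rangle_N=Np_x+r_x(N)$, so that $r_x(0)=r_x(1)=0$.

Apply (21) for $N$ and for $N-1$ particles, and use the same bound on the shift of the two phases. This gives

$$(N-1)|q_x(N)-q_x(N-1)|\le\big(\tfrac1{16}\eta^2+\tfrac12\eta\big)K_x^2 .$$

Together with (11), we obtain $|r_x(N)-r_x(N-1)|\le cK_x^2$, where $c=e^{8gt}-1$ is evaluated at $N_{\max}$. The standard deviation of $r_x(N)$ is therefore at most $c\Delta K_x^2$. By the Cauchy-Schwarz inequality, the second part differs from $\Delta^2p_xp_y$ by at most $(2c+c^2)\Delta^2K_x^2K_y^2$. Since $2c+c^2=e^{16gt}-1$, this proves (17) in class (a).

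#### 3. Coherent states

Here the remainder is the same for $k=1$ and $k=2$. The first two replacements above, together with (21), give

$$|q_{xy}-q_xq_y|\le(12d^2+|U|t)K_x^2K_y^2 .$$

If $|U|t\le1/8$, then (15) gives $\bar N(12d^2+|U|t)\le\frac13(e^{7gt}-1)^2+gt\le e^{16gt}-1$.

If $|U|t>1/8$, then $\bar N<8gt\le e^{16gt}-1$, and the trivial bound $|q_{xy}-q_xq_y|\le K_x^2K_y^2$ suffices. This completes the proof of Theorem 1. ∎

#### 4. Two-site law for a coherent source

By (9) and (10), $D_{xy}$ equals $\bar N^2$ times the integral over four paths of

$$\mathcal B=e^{-iU(T-T')}\mathcal F(\gamma_1,\gamma_2;\gamma_1',\gamma_2')-\mathcal F(\gamma_1;\gamma_1')\,\mathcal F(\gamma_2;\gamma_2').$$

Let $\sigma_i$ be the time that $\gamma_i$ spends at the source. Put $z_i=\sigma_i-\sigma_i'$ for $i=1,2$, and $z_0=T-T'$.

Split $n_y=\delta_{y0}\hat N+\tilde n_y$, so that $\tilde n_0=-\sum_{y\ne0}n_y$. Since $\sum_{y\ne0}K_y(s)\le e^{2Js}-1$, Theorem 1 shows that every $\tilde n_y(s)$ has mean and variance $O(\bar NJ^2s^2)$.

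The operator $\hat N$ commutes with $H$ and all $n_y$. Lemma 2, applied to $V=U\sum_i\tilde n_{\gamma_i(s)}$, therefore gives

$$\Psi^{\boldsymbol\gamma}=e^{-iU\hat N\sum_i\sigma_i}\,e^{-i\tilde\Theta}(\Psi+\xi).$$

Here $\tilde\Theta=O(gJ^2t^3)$ is additive over the paths, and $d_V=O(|U|\sqrt{\bar N}Jt^2)$. We also have $\|(e^{iUz\hat N}-e^{iUz\bar N})\Psi\|\le|Uz|\sqrt{\bar N}$. Taking overlaps and using (13), we find

$$\mathcal F=e^{-i(\tilde\Theta-\tilde\Theta')}\Big[\Phi\Big(\sum_iz_i\Big)+O\big(g^2Jt^3/\bar N\big)\Big],\qquad\Phi(z)=\exp\big[\bar N(e^{-iUz}-1)\big].$$

The function $\Phi$ satisfies

$$\Phi(z_1+z_2)=\Phi(z_1)\Phi(z_2)\exp\big[\bar N(e^{-iUz_1}-1)(e^{-iUz_2}-1)\big].$$

Hence $\mathcal B=O(gt/\bar N)$, and the common phase $e^{-i(\tilde\Theta-\tilde\Theta')}$ affects it only at order $g^2J^2t^4/\bar N$. Expanding the remaining factors gives

$$\mathcal B=-iUz_0-U^2\Big[\bar Nz_0(z_1+z_2)+\bar Nz_1z_2+\tfrac12z_0^2\Big]+O\big((gt)^2\epsilon/\bar N\big).\tag{23}$$

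All walks from $0$ to $x$ have lengths of the same parity, so $d\mu_x$ is a fixed phase times a real measure. The four-path measure is therefore symmetric under exchange of primed and unprimed paths, and the term $-iUz_0$ integrates to zero.

In the second term of (23) we keep only the shortest walks. The others have relative weight $O(J^2t^2)$. The measure is then $P_lP_m$ times a probability measure, under which the jump times are independent and uniform. With respect to it, define

$$\kappa=t^{-2}\,\mathrm{Cov}(T,\sigma_1+\sigma_2),\qquad\nu=t^{-2}\,\mathrm{Var}\,T .\tag{24}$$

The averages of $z_0(z_1+z_2)$, $z_1z_2$ and $z_0^2$ are $2\kappa t^2$, $0$ and $2\nu t^2$. This gives (20). Positivity of $\kappa$ is proved in Appendix B. ∎

### C. The end of the superdiffusive regime

So far we have assumed $\epsilon\le1$. At distant sites the power law lasts much longer. Define

$$F_l(\theta)=l\int_0^1(1-u)^{l-1}e^{-i\theta u}\,du=\mathbb E\,e^{-i\theta u_{\min}},$$

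where $u_{\min}$ is the smallest of $l$ independent uniform points in $[0,1]$.

**Theorem 3.** *Let $N$ particles start on site $0$ of any chain containing the site $l\ge1$. For $\tau=Jt\le l/10$,*

$$\Big|\sqrt{\langle n_l\rangle/N}-\big|\mathcal J_l(2\tau)F_l(gt)\big|\Big|\le\frac{\tau\,(10\tau+42gt)}{l^2}\,\mathcal I_l(2\tau).\tag{25}$$

*As $l\to\infty$ with $J^2t^2/l$ and $gt/l$ bounded,*

$$D_{ll}=N\,\frac{(Jt)^{2l}}{(l!)^2}\left[\frac{e^{-2J^2t^2/l}}{1+(gt/l)^2}+o(1)\right],\tag{26}$$

*uniformly in $N$ and $L$. Equation (26) also holds for a coherent source, with $N$ replaced by $\bar N$, if in addition $\bar N\to\infty$.*

Let $t_*$ be the first time at which $D_{ll}$ falls to half of the pure power law. At large $l$, Eq. (26) gives

$$t_*\simeq\frac1J\sqrt{\frac{l\ln2}2}\quad(g\ll J\sqrt l),\qquad t_*\simeq\frac lg\quad(g\gg J\sqrt l).\tag{27}$$

This time depends on the distance from the source and not on $L$. It is insensitive to the interaction only for $g\ll J\sqrt l$.

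Strong interaction can also change the exponent. Let $J/g\to0$ at fixed $l$ and $gt$. Then (22) and (25) give $D_{ll}/(NP_l)\to|F_l(gt)|^2$. For $l\ge2$, integration by parts gives $|F_l(\theta)|^2\simeq l^2/\theta^2$ at large $\theta$. In this limit the exponent drops from $2l$ to $2l-2$.

*Proof of Theorem 3.* On $\mathbb Z$, the walks from $0$ to $l$ with $r$ backward steps have total absolute weight $w_r=\tau^{l+2r}/[r!(l+r)!]$. The function $w(z)=\sum_rw_rz^r$ satisfies

$$w(1)=\mathcal I_l(2\tau),\qquad w(-1)=\mathcal J_l(2\tau),\qquad w'(z)\le\frac{\tau^2}{l+1}\,w(z)\quad(z\ge0).\tag{28}$$

*Step 1: freezing the remainder.* Let $M=N-1$, and let $\sigma$ be the time that $\gamma$ spends at the source. Duhamel's formula gives

$$\|\Psi^\gamma-e^{-iUM\sigma}\Psi\|\le|U|\int_0^t\|\tilde n_{\gamma(s)}\Psi(s)\|\,ds .$$

For $y\ne0$, Eq. (11) gives $\|n_y\Psi\|^2\le M\langle n_y\rangle\le M^2\mathcal I_{|y|}(2Js)^2$. We bound $\|\tilde n_0\Psi\|$ by the sum of these norms. The identity $\sum_yz^y\,\mathcal I_{|y|}(2Js)=e^{Js(z+1/z)}$, used at $z=2$ and $z=1$, then yields for all $y$

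$$\|\tilde n_y\Psi(s)\|\le M\,2^{-y}(e^{5Js/2}-1)\le\tfrac52MJs\,e^{5Js/2}\,2^{-y}.$$

We integrate this bound over all walks on $\mathbb Z$, which can only increase the result. At given $r$ the jump times are independent and uniform. At $s=ut$, therefore,

$$\mathbb E\,2^{-\gamma(s)}=(1-u/2)^{l+r}(1+u)^r\le e^{-ul/2}(1+u/2)^r .$$

By (28), $w(1+u/2)\le w(1)\,e^{u\tau^2/2l}$. For $\tau\le l/10$, the total error of this step is at most

$$\tfrac52\,gt\,\tau\,w(1)\int_0^\infty u\,e^{-u(l/2-5\tau/2-\tau^2/2l)}\,du\le42\,\frac{gt\,\tau}{l^2}\,w(1).$$

*Step 2: the remaining path integral.* It remains to compute $\int d\mu_l\,e^{-iUM\sigma}$. Consider the walks on $\mathbb Z$ with $n=l+2r$ steps. By the ballot theorem, a fraction $2r/n$ of them revisits $0$. By reflection, a fraction $r/(l+r+1)$ reaches $l+1$ [14]. Together these fractions are at most $3r/l$.

Every other walk lies inside the chain, and its $\sigma$ is the first jump time. Its average phase is thus $F_n(UMt)$. The minimum of $n$ uniform points lies among the first $l$ with probability $l/n$, so $|F_n-F_l|\le4r/l$. An exceptional walk, whether present in the chain or not, gives a contribution that differs from $F_l$ by at most $2$. Hence

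$$\Big|\int d\mu_l\,e^{-iUM\sigma}-i^l\mathcal J_l(2\tau)F_l(UMt)\Big|\le\frac{10}l\,w'(1)\le\frac{10\tau^2}{l^2}\,w(1).$$

Since $b_l\Psi_N/\sqrt N=\int d\mu_l\,\Psi^\gamma$ and $|F_l|$ is even, the two steps prove (25).

*Step 3: the limit.* Put $\alpha=\tau^2/l$ and $\beta=gt/l$. The Bessel series give $\mathcal I_l\le e^\alpha\sqrt{P_l}$ and $\mathcal J_l/\sqrt{P_l}\to e^{-\alpha}$. The variable $lu_{\min}$ tends to an exponential random variable, so $F_l(\beta l)\to1/(1+i\beta)$. Both limits are uniform for bounded $\alpha$ and $\beta$. The error in (25) is $O(l^{-1/2})\sqrt{P_l}$, with a constant depending on those bounds. This proves (26) with $\langle n_l\rangle$ in place of $D_{ll}$.

For a coherent source, $q_l$ is the Poisson average of $q_l(M+1)$. The ratio $q_l(M+1)/P_l$ is bounded by $e^{2\alpha}$, and $M/\bar N\to1$ in probability. The same limit follows.

Finally, Theorem 1 and $l!\ge(l/e)^l$ give

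$$\frac{|D_{ll}-\langle n_l\rangle|}{\bar NP_l}\le2e^{16gt}e^{4\alpha}P_l\le2e^{4\alpha}\Big(\frac{\alpha\,e^{16\beta+2}}l\Big)^l\to0 .\qquad∎$$

## IV. Statistics of the occupation number

Throughout the regime above, the variance at a distant site is close to the mean. This reflects a property of the whole distribution.

**Theorem 4.** *For the state $|N\rangle$ or a coherent state, the distribution of $n_x(t)$ is within total variation distance $e^{7gt}K_x(t)$ of the Poisson distribution with the same mean.*

In the window of Eq. (26) this distance decays faster than exponentially in $l$. The bound is uniform in $N$, so it also applies when $\langle n_x\rangle$ is macroscopic.

*Proof.* Let $\lambda=\langle n_x\rangle>0$. We use the Stein-Chen lemma [15, Lemma 1.1.1]. It bounds the total variation distance by the supremum of $|\lambda\langle h(n_x+1)\rangle-\langle n_xh(n_x)\rangle|$ over functions with $|h|\le\lambda^{-1/2}$ and $|h(j+1)-h(j)|\le\lambda^{-1}$.

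Write $\hat h=h(n_x+1)$, so that $n_xh(n_x)=b_x^\dagger\hat hb_x$. For a vector $\phi$ and a unit vector $\Psi$, the trace distance between pure states gives

$$\big|\langle\phi|\hat h|\phi\rangle-\|\phi\|^2\langle\Psi|\hat h|\Psi\rangle\big|\le2\|\hat h\|\,\|\phi\|\,\mathrm{dist}(\phi,\mathbb C\Psi).\tag{29}$$

Take $\phi=b_x\Psi(t)$, whose norm is $\sqrt\lambda$, and let $\Psi$ be the unperturbed remainder. By (7) and Lemma 2, $\mathrm{dist}(\phi,\mathbb C\Psi)\le\sqrt{\bar N}K_x\min(d,1)$. The right-hand side of (29) is thus at most $2\sqrt{\bar N}K_x\min(d,1)$.

For a coherent state the remainder is the state itself, so this bounds the Stein expression. If $|U|t\le1/8$, we conclude with (15). Otherwise $2\sqrt{\bar N}\le2\sqrt{8gt}\le e^{7gt}$.

For fixed $N$ we must also compare $\langle\hat h\rangle_N$ with $\langle\hat h\rangle_{N-1}$. Label the particles. Omitting the first particle from the count $n_x$ changes $\lambda\langle\hat h\rangle_N$ by at most $q_x\le K_x$.

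Next, the amplitude $\chi$ in (21) is the normalized solution of $i\dot\chi_y=-J(A\chi)_y+U\langle n_y\rangle_{N-1}\chi_y$. Duhamel's formula therefore gives

$$\|\Psi_N-\chi\otimes\Psi_{N-1}\|\le|U|\int_0^t\Big(\sum_y|\chi_y|^2\,\mathrm{Var}_{N-1}n_y\Big)^{1/2}ds\le d .$$

Replacing $\Psi_N$ by this product state costs at most $2\lambda\|\hat h\|d\le2\sqrt NK_xd$. The total is $K_x(1+4\sqrt Nd)$, which is at most $e^{4gt}K_x$ by (15). For $N=1$, we have $d=0$ and the same bound holds. ∎

## V. Discussion and conclusions

Early-time superdiffusion exists in the quantum Bose-Hubbard chain. For Fock and coherent sources its exponent is $2l$ at every particle number. The leading variance is the shot noise of the particles that reach the site. The exponent $4l$ describes fluctuations of the source, transmitted with the square of the arrival probability. The exponent $l$ proposed in [2] does not occur.

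The proof also explains the insensitivity to chaos reported in [1,2]. The dynamics of the remainder enters (17) only through the factor $e^{16gt}$, which covers any Lyapunov growth. Up to the crossover time, this factor is overwhelmed at large distance by the factorial decay of $K_x$. The interaction that ends the power law has a simpler origin: the escaping particle leaves the source at a random time and so acquires a random phase, which produces $F_l$.

Equation (27) answers the question about infinite chains. Each distant site follows the law only for a finite time, independent of $L$. At any time, the sites with $l\gg\max(1,J^2t^2,gt)$ still follow it. This is qualitatively consistent with the longer superdiffusive epoch found for longer chains in [2].

The proofs of Theorems 1 and 4 use no geometry, so they hold on every finite graph. Some restriction on the initial state is necessary in Theorem 1. For example, midway between two Fock sources with $N/2$ particles each, Eq. (8) gives a $t^{4l}$ term of order $N^2$, although the total number is fixed. Theorems 2 and 3 are proved for a single filled site. None of our results addresses the late-time normal diffusion and thermalization studied in [2].

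## Appendix A: Proof of Lemma 1

Treat the $M$ particles as distinguishable, with initial state $\psi=f^{\otimes M}$. The interaction is $U\sum_{i<j}v_{ij}$, where $v_{ij}$ projects onto equal positions of particles $i$ and $j$. For an operator $O$, let $\delta_j(O)$ be the supremum of $\|[O,u]\|$ over unitaries $u$ acting on particle $j$.

With $Z=\mathrm{diag}(e^{2\pi ix/L})$, we have $v_{ij}=L^{-1}\sum_{k=0}^{L-1}Z_i^kZ_j^{-k}$. Hence $\|[O,v_{ij}]\|\le\delta_i(O)+\delta_j(O)$.

The Heisenberg evolution without the interactions of particle $j$ preserves $\delta_j$. Also $\delta_j\le2\|\cdot\|$. Duhamel's formula therefore gives

$$\delta_j(O(s))\le\delta_j(O)+2|U|\int_0^s\sum_{i\ne j}\big[\delta_i(O(s'))+\delta_j(O(s'))\big]\,ds' .$$

A projector has commutator of norm at most $1$ with any unitary, so $\delta_j(n_y)\le1$. By Grönwall's inequality,

$$\delta_j(n_y(s))\le e^{4|U|(M-1)s}.\tag{A1}$$

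Let $Q_j$ be the projector $1-|f\rangle\langle f|$ on particle $j$. Then $1-|\psi\rangle\langle\psi|\le\sum_jQ_j$ and $Q_j\psi=0$. Moreover, $1-2Q_j$ is unitary. For Hermitian $O$ it follows that

$$\mathrm{Var}\,O\le\sum_j\|[Q_j,O]\psi\|^2\le\tfrac14\sum_j\delta_j(O)^2 .$$

With (A1), this proves the first inequality in (12).

Now add one more particle. It contributes at most $1$ to $\langle n_y\rangle$ directly. To bound its effect on the others, apply Duhamel's formula to its $M$ interaction terms. In the decoupled dynamics, the count of the first $M$ particles does not act on the new one. By (A1), the effect is at most

$$|U|M\int_0^se^{4|U|Ms'}ds'=\tfrac14\big(e^{4|U|Ms}-1\big).$$

This proves the second inequality in (12).

For a coherent state, $M$ is Poisson distributed. We use the identity $\mathbb E[M\varphi(M-1)]=\bar N\,\mathbb E\,\varphi(M)$ and the Poincaré inequality $\mathrm{Var}\,\varphi(M)\le\bar N\,\mathbb E[\varphi(M+1)-\varphi(M)]^2$ [16]. The law of total variance and (12) give

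$$\mathrm{Var}\,n_y(s)\le\tfrac54\bar N\,\mathbb E\,e^{8|U|Ms}=\tfrac54\bar N\exp\big[\bar N(e^{8|U|s}-1)\big].$$

For $|U|s\le1/8$, we have $e^{8|U|s}-1\le14|U|s$, which completes the proof. ∎

## Appendix B: The coefficient $\kappa$

Set $t=1$, $n=l+m$ and $\bar T=\mathbb E\,T$. Multiplying the density of the $l$ ordered jump times by $(l+1)\sigma_1$ gives the density of the last $l$ among $l+1$ uniform points. Therefore

$$\kappa=\frac{\bar T_1-\bar T}{l+1}+\frac{\bar T_2-\bar T}{m+1},\tag{B1}$$

where $\bar T_i$ is the mean meeting time when path $i$ is given one extra jump and its first jump is ignored.

**Opposite sides of the source.** The paths meet only at the source. Thus $\bar T=1/(n+1)$ and

$$\bar T_1=\int_0^1\big[(1-u)^{l+1}+(l+1)u(1-u)^l\big](1-u)^m\,du=\bar T+\frac l{(n+1)(n+2)} .$$

The same formula holds for $\bar T_2$ with $m$ in place of $l$. Hence

$$\kappa=\frac1{(n+1)(n+2)}\Big(\frac l{l+1}+\frac m{m+1}\Big)>0 .$$

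This formula also covers $l=0$.

**Same side, $l<m$.** The order of the $n$ jumps defines a uniformly random lattice path from $(0,0)$ to $(l,m)$. It is independent of the $n+1$ waiting times, each of which has mean $1/(n+1)$. Put

$$\Sigma_r=\sum_{j=0}^l\binom{2j+r}j\binom{n-2j}{l-j}.$$

Counting visits to $(j,j)$ for $\bar T$, and to $(j+1,j)$ or $(j,j+1)$ together with $(0,0)$ for $\bar T_1$ and $\bar T_2$, we get

$$\bar T=\frac{\Sigma_0}{(n+1)\binom nl},\qquad\bar T_1=\frac{1+\Sigma_1/\binom{n+1}{l+1}}{n+2},\qquad\bar T_2=\frac{1+\Sigma_1/\binom{n+1}l}{n+2}.$$

Let $C_j$ be the Catalan numbers, so that $\binom{2j+1}j=2\binom{2j}j-C_j$. Decomposing the lattice paths to $(l,m+1)$ at their first step above the diagonal gives $\sum_jC_j\binom{n-2j}{l-j}=\binom{n+1}l$. Hence $\Sigma_1=2\Sigma_0-\binom{n+1}l$, and (B1) becomes

$$\kappa=\frac{(m-l)\big[1-(m-l)\bar T\big]}{(l+1)(m+1)(n+2)} .$$

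By the ballot theorem, a visit to $(j,j)$ is the last visit to the diagonal with probability $(m-l)/(n-2j)\ge(m-l)/n$. Exactly one visit is the last, and the expected number of visits is $(n+1)\bar T$. Thus $(m-l)\bar T\le n/(n+1)<1$, and $\kappa>0$. For example, $\kappa=1/12$ for $(l,m)=(0,1)$ and $\kappa=7/360$ for $(l,m)=(1,2)$.
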